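\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{estimator}{Estimator}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Pbar}{\overline{P}}
\newcommand{\pbar}{\overline{p}}
\newcommand{\muhat}{\widehat{\mu}}
\DeclareMathOperator{\Diam}{Diam}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\sign}{sign}

\title{An elementary analysis of the hybrid estimator\\ for entangled single-sample distributions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We revisit the estimation of a common center from $n$ independent observations whose distributions are symmetric and unimodal, but unknown and possibly all different. The main result of Pensia, Jog, and Loh (2019) bounds the error of a hybrid of the shorth and the coordinatewise median. Its proof rests on chaining and a Talagrand-type inequality for non-identically distributed data. We give a short proof that needs only Markov's and Hoeffding's inequalities and a union bound over the sample points. One bound covers every dimension $d$. It gives the univariate theorem with its original constant, and the multivariate theorem with a shorth parameter of order $\log n$ in place of $d\log n$. We also show by a counterexample that one quantile index in the original multivariate statement must be corrected.
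\end{abstract}

\section{Introduction}

Measurements of a single quantity are often pooled from sources of very unequal quality, with no record of which sources are reliable. If each source reports only once, a handful of accurate observations may be buried among many useless ones. The sample mean and the sample median can then both be far from the truth.

Chierichetti et al.~\cite{CDKL} studied this problem for Gaussian data, and proposed combining an interval around the median with a search for tightly clustered points. Pensia, Jog, and Loh~\cite{PJL} treated arbitrary symmetric, unimodal distributions in $\R^d$. Their hybrid estimator projects the center of the smallest ball holding $k$ observations, known as the shorth, onto a cuboid around the coordinatewise median. Their main theorem \cite[Section 5]{PJL} says that its error is at most of order $\sqrt{n}^{1/d}$ times the radius of a central ball expected to hold of order $d\log n$ observations. No moment or tail condition is imposed.

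The hard part is to show that the observations do not cluster far from the center by chance. In~\cite{PJL}, this is deduced from a uniform concentration inequality over balls. That inequality is proved by symmetrization, chaining with VC entropy bounds, and a Talagrand-type inequality. Packing estimates and concentration on the sphere then complete the argument. Devroye et al.~\cite{DLLZ} analyze a related adaptive estimator on the line, using a ratio-type VC inequality. For Gaussian data, sharper rates are now known for other estimators: see Liang and Yuan~\cite{LY} and Compton and Valiant~\cite{CV} for the subset-of-signals model, Diakonikolas et al.~\cite{DKLP} for high dimensions, and Han et al.~\cite{HSS} for a likelihood approach based on bracketing entropy. We know of no earlier proof of the theorem of~\cite{PJL} that avoids empirical process theory.

In this paper, we observe that uniform concentration is not needed. The points of a cluster lie in a half-ball attached to the leftmost of them, so there are only $n$ sets to examine. Given the attachment point, the number of other points in such a set is a sum of independent Bernoulli variables. Conditioning on one point in this way is a standard device for random geometric graphs~\cite{Pen}; see \cite[Lemma 2]{RL} for a recent i.i.d.\ instance. The analysis of the median by Hoeffding's inequality follows~\cite{CDKL,PJL}, and the split into two cases according to the mass of a central ball is taken from~\cite{PJL}. What is new is that these elementary steps prove the whole theorem, with no loss in the constant.

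Our contributions are the following:
\begin{itemize}
\item A self-contained proof of one error bound for the hybrid estimator, valid in every dimension (Theorem~\ref{ThmMain}). The univariate and multivariate guarantees of~\cite{PJL} follow by substitution (Corollary~\ref{CorPJL}).
\item A weaker hypothesis. The shorth parameter need only be at least $60\log n$, whatever the dimension, and all constants are explicit.
\item A correction. The multivariate statement in~\cite{PJL} has a quantile $r_{k_2}$ where the univariate one has $r_{2k_2}$. We prove it with $r_{2k_2}$, and show that it is false with $r_{k_2}$ (Proposition~\ref{PropCounter}).
\end{itemize}
We do not revisit the bounds in expectation, the minimax lower bounds, or the regression results of~\cite{PJL}.

Section~\ref{SecSetup} defines the model and the estimators. Section~\ref{SecIndividual} treats the shorth and the median separately, and Section~\ref{SecHybrid} combines them. The proofs are in the appendices. The proof of Theorem~\ref{ThmMain} consists of Appendices~\ref{AppProp}, \ref{AppIndividual}, and~\ref{AppMain}.

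\medskip
\noindent\textbf{Notation:} The $j^{\text{th}}$ coordinate of $y\in\R^d$ is $y(j)$, and $\|\cdot\|_2$ is the Euclidean norm. The closed ball with center $x$ and radius $r$ is $B(x,r)$, and $B_r = B(0,r)$. We write $\vol$ for volume and $\Diam$ for Euclidean diameter. Logarithms are natural, and $\inf\emptyset=\infty$.

\section{Problem setup}
\label{SecSetup}

Let $n\ge2$, and let $X_i\sim P_i$, for $1\le i\le n$, be independent points of $\R^d$ with densities. We assume that the mixture $\Pbar=\frac1n\sum_{i=1}^n P_i$ has a density $\pbar(x)$ that is a nonincreasing function of $\|x-\mu^*\|_2$. This holds when every $P_i$ is radially symmetric and unimodal about $\mu^*$. The estimators below commute with translations, so we take $\mu^*=0$.

\subsection{Estimators}

The following definitions are those of~\cite{PJL}. In each of them, $0<k\le n$.

\begin{estimator}[$k$-shorth]
Let $\muhat_{S,k}$ be the center of a ball of least radius among those containing at least $k$ sample points. Ties may be broken in any way.
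\end{estimator}

\begin{estimator}[$k$-median]
For each coordinate $j$, let $\Psi_j(\theta)=\sum_{i=1}^n\sign(\theta-X_i(j))$, and set
\[
\theta_j^-=\sup\{\theta:\Psi_j(\theta)\le -k\},\qquad
\theta_j^+=\inf\{\theta:\Psi_j(\theta)\ge k\},\qquad
S_k=\prod_{j=1}^d[\theta_j^-,\theta_j^+].
\]
The endpoints $\theta_j^\pm$ are coordinates of sample points. Hence $S_k$ is the cuboid called $S_k^\infty$ in~\cite{PJL}, and for $d=1$ it is the interval spanned by the $k$-median points.
\end{estimator}

\begin{estimator}[hybrid]
Let $\muhat_{k_1,k_2}$ be the point of $S_{k_1}$ nearest to $\muhat_{S,k_2}$.
\end{estimator}

\subsection{Population-level properties}

The expected numbers of sample points in a central ball and in a central slab are
\[
\Lambda(t)=n\Pbar(B_t),\qquad \Lambda_1(t)=n\Pbar\{y:|y(1)|\le t\}.
\]
For $m>0$, the corresponding quantiles are
\[
r_m=\inf\{t:\Lambda(t)\ge m\},\qquad r_{m,1}=\inf\{t:\Lambda_1(t)\ge m\}.
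\]
By continuity, $\Lambda(r_m)=m$ and $\Lambda_1(r_{m,1})=m$ whenever these radii are finite. All the geometry we need is in the next lemma, proved in Appendix~\ref{AppProp}.

\begin{lemma}
\label{LemProp}
Let $a>0$.
\begin{itemize}
\item[(i)] The function $t\mapsto\Lambda(t)/t^d$ is nonincreasing on $(0,\infty)$.
\item[(ii)] If a Borel set $A$ is disjoint from $B_a$, then $n\Pbar(A)\le\Lambda(a)\vol(A)/\vol(B_a)$.
\item[(iii)] We have $\Lambda_1(a/\sqrt d)\ge\Lambda(a)/d$.
\end{itemize}
\end{lemma}

\section{Analysis of the individual estimators}
\label{SecIndividual}

\subsection{Concentration inequalities}

We use two textbook facts. First, if $N$ is a sum of independent Bernoulli variables, then the inequality $1+x\le e^x$ gives
\begin{equation}
\label{EqnMGF}
\E[s^N]\le \exp\big((s-1)\E N\big)\qquad\text{for all } s>0.
\end{equation}
Second, if $W$ is a sum of $n$ independent variables with values in $[-1,1]$, then Hoeffding's inequality~\cite{Hoe} states that
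\begin{equation}
\label{EqnHoeffding}
\max\big\{\Prob(W-\E W\ge u),\ \Prob(W-\E W\le -u)\big\}\le e^{-u^2/(2n)}\qquad\text{for all } u>0.
\end{equation}

The following lemma takes the place of the empirical process theory in~\cite{PJL}. It says that if a central ball is sparsely populated, then no cluster forms outside it. The proof is in Appendix~\ref{AppCluster}.

\begin{lemma}
\label{LemCluster}
Suppose $k,r,a>0$ satisfy
\begin{equation}
\label{EqnSparse}
\Lambda(a)\le\frac{3k}{2}\left(\frac{a}{2r}\right)^d.
\end{equation}
Then with probability at least $1-\frac43ne^{-k/27}$, every ball of radius $r$ that contains at least $k$ sample points intersects $B_a$.
\end{lemma}

\subsection{Shorth estimator}

The ball $B_{r_{2k}}$ is very likely to contain $k$ points, in which case the shorth has radius at most $r_{2k}$. Lemma~\ref{LemCluster} then locates its center. The details are in Appendix~\ref{AppShorth}.

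\begin{lemma}
\label{LemShorth}
Let $k\ge60\log n$ and $r=r_{2k}<\infty$, and suppose $a>0$ satisfies inequality~\eqref{EqnSparse}. Then with probability at least $1-2e^{-k/50}$,
\[
\|\muhat_{S,k}\|_2\le a+r\le 2a.
\]
\end{lemma}

\begin{remark}
Since $\Lambda\le n$, the choice $a=2r(2n/(3k))^{1/d}$ always satisfies inequality~\eqref{EqnSparse}. It gives $\|\muhat_{S,k}\|_2\le4r_{2k}(2n/(3k))^{1/d}$. For $d=1$, it gives $|\muhat_{S,k}|\le a+r\le 2nr_{2k}/k$, because $2k\le n$. These inequalities recover the error bounds for the shorth alone in \cite[Sections 3.3 and 4.3]{PJL}.
\end{remark}

\subsection{$k$-median}

The median cuboid contains the true center and is controlled by a marginal quantile, as we verify in Appendix~\ref{AppMedian}.

\begin{lemma}
\label{LemMedian}
Let $0<k\le n$ and $t=r_{3k/2,1}$. With probability at least $1-4de^{-k^2/(8n)}$, we have $0\in S_k\subseteq[-t,t]^d$.
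\end{lemma}

\section{Hybrid estimator}
\label{SecHybrid}

\subsection{Error bound}

Consider a central ball whose radius is half the error we are aiming for. If it is heavily populated, the median cuboid lies inside it. If it is sparsely populated, the shorth lies next to it. In either case the hybrid estimator is accurate. This yields the main theorem, proved in Appendix~\ref{AppMain}.

\begin{theorem}
\label{ThmMain}
Let $d\ge1$, $0<k_1\le n$, and $60\log n\le k_2\le n$. With probability at least $1-2e^{-k_2/50}-4de^{-k_1^2/(8n)}$, we have
\[
\|\muhat_{k_1,k_2}\|_2\le\min\big\{\Diam(S_{k_1}),\,\|\muhat_{S,k_2}\|_2\big\}
\le\min\left\{2\sqrt d\,r_{3k_1/2,1},\ \ 4\left(\frac{dk_1}{k_2}\right)^{1/d}r_{2k_2}\right\},
\]
and also $\|\muhat_{k_1,k_2}\|_2\le\sqrt d\,r_{3k_1/2,1}$.
\end{theorem}

Substituting the value of $k_1$ used in~\cite{PJL} gives the following statements (Appendix~\ref{AppCor}).

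\begin{corollary}
\label{CorPJL}
Let $k_1=\sqrt n\log n$ and $60\log n\le k_2\le n$.
\begin{itemize}
\item[(i)] If $d=1$, then with probability at least $1-2e^{-k_2/50}-2e^{-(\log n)^2/16}$,
\[
|\muhat_{k_1,k_2}|\le\min\big\{\Diam(S_{k_1}),\,|\muhat_{S,k_2}|\big\}\le\frac{4\sqrt n\log n}{k_2}\,r_{2k_2}.
\]
\item[(ii)] For any $d\ge1$, with probability at least $1-2e^{-k_2/50}-4de^{-(\log n)^2/8}$,
\[
\|\muhat_{k_1,k_2}\|_2\le\min\big\{\Diam(S_{k_1}),\,\|\muhat_{S,k_2}\|_2\big\}
\le\min\left\{2\sqrt d\,r_{2k_1,1},\ 5\sqrt n^{1/d}\,r_{2k_2}\right\},
\]
and also $\|\muhat_{k_1,k_2}\|_2\le\sqrt d\,r_{2k_1,1}$.
\end{itemize}
\end{corollary}

\begin{remark}
Suppose $X_i$ has mean $0$ and covariance $\sigma_i^2I_d$, and let $\sigma_{(m)}$ be the $m^{\text{th}}$ smallest $\sigma_i$. Markov's inequality gives $\Prob(\|X_i\|_2\le\sqrt{2d}\,\sigma_i)\ge\frac12$, so $r_{2k}\le\sqrt{2d}\,\sigma_{(4k)}$ for integers $k\le n/4$. With $k_2=\lceil60\log n\rceil$, the error is therefore $O(\sqrt d\,\sqrt n^{1/d}\sigma_{(4k_2)})$. Thus $O(\log n)$ accurate observations suffice, where~\cite{PJL} requires order $d\log n$. The factor $d$ there comes from the VC dimension of balls, which plays no role in our proof.
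\end{remark}

\subsection{Comparison with the original statements}

Corollary~\ref{CorPJL}(i) is the theorem of \cite[Section 5.1]{PJL}, with its unspecified constants made explicit. The theorem of \cite[Section 5.2]{PJL} assumes $k_2\ge Cd\log n$, and its right-hand side is printed as
\[
\min\left\{\sqrt d\,r_{2k_1,1},\ C'\sqrt n^{1/d}\,r_{k_2}\right\}.
\]

In the first term, $r_{k,1}$ is defined in~\cite{PJL} as the shortest central interval of marginal mass $k/n$. The length of that interval is twice our $r_{k,1}$, and with this reading the term agrees exactly with Corollary~\ref{CorPJL}(ii). If the half-length is meant, the last assertion of the corollary gives the same bound on the estimation error.

The second term needs a correction, because $B_{r_{k_2}}$ may hold fewer than $k_2$ points with constant probability. The next result, proved in Appendix~\ref{AppCounter}, shows that no factor depending on $n$ and $d$ can make up for this.

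\begin{proposition}
\label{PropCounter}
Let $d\ge1$ and $k_1\le n$, and let $k_2$ be an integer with $2\le k_2\le k_1/2$. For every $M>0$, there are radially symmetric, unimodal distributions $P_1,\dots,P_n$ centered at $0$ such that
\[
\Prob\big(\|\muhat_{k_1,k_2}\|_2>Mr_{k_2}\big)\ge\frac15-2de^{-k_1^2/(8n)}.
\]
\end{proposition}

For fixed $d$, $k_1=\sqrt n\log n$, and $k_2=\lceil Cd\log n\rceil$, the printed bound can therefore fail with probability at least $\frac15-o(1)$.

\begin{remark}
The correction can be made arbitrarily small. For $\eta\in(0,1]$, Theorem~\ref{ThmMain} holds with $r_{(1+\eta)k_2}$ in place of $r_{2k_2}$, if $e^{-\eta^2k_2/4}$ is added to the failure probability. To see this, take $r=r_{(1+\eta)k}$ and $s=1/(1+\eta)$ in Appendix~\ref{AppShorth}, and use $(1+\eta)e^{-\eta}\le e^{-\eta^2/4}$. The printed bound itself is attained, for $k_2\ge120\log n$, by running the shorth with parameter $k_2/2$.
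\end{remark}

\section{Conclusion}

The guarantee for the hybrid estimator comes down to two facts. A heavily populated central ball confines the median, and a sparsely populated one rules out remote clusters. Both can be proved by counting the points in finitely many sets. It would be interesting to know whether counting arguments of this kind also give the sharper Gaussian rates of~\cite{CV}.

\appendix

\section{Proof of Lemma~\ref{LemProp}}
\label{AppProp}

\begin{itemize}
\item[(i)] We have $\Lambda(t)/t^d=n\int_{B_1}\pbar(ty)\,dy$, and the integrand is nonincreasing in $t$.
\item[(ii)] Outside $B_a$, the density $\pbar$ is at most its average over $B_a$. Integrate this inequality over $A$.
\item[(iii)] Every point of $B_a$ has a coordinate of absolute value at most $a/\sqrt d$. Hence the $d$ slabs $\{y:|y(j)|\le a/\sqrt d\}$ cover $B_a$. By symmetry, they all have the same mass under $\Pbar$. \qed
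\end{itemize}

\section{Proofs for the individual estimators}
\label{AppIndividual}

\subsection{Proof of Lemma~\ref{LemCluster}}
\label{AppCluster}

For $x\in\R^d$, define
\[
H(x)=\{y\in B(x,2r):y(1)\ge x(1)\}\setminus B_a.
\]
This set lies in half of a ball of radius $2r$ and avoids $B_a$. By Lemma~\ref{LemProp}(ii) and inequality~\eqref{EqnSparse},
\[
n\Pbar(H(x))\le\frac12\left(\frac{2r}{a}\right)^d\Lambda(a)\le\frac{3k}{4}.
\]
Let $N_i$ be the number of indices $\ell\ne i$ with $X_\ell\in H(X_i)$. Given $X_i$, this is a sum of independent Bernoulli variables with mean $\sum_{\ell\ne i}P_\ell(H(X_i))\le 3k/4$. Markov's inequality and inequality~\eqref{EqnMGF} with $s=4/3$ give
\[
\Prob(N_i\ge k-1)\le\left(\frac34\right)^{k-1}e^{k/4}\le\frac43e^{-k/27},
\]
since $\log\frac43-\frac14>\frac1{27}$.

Now suppose a ball of radius $r$ avoids $B_a$ and contains at least $k$ sample points. Let $X_i$ be one of them with the smallest first coordinate. The others all lie in $H(X_i)$, so $N_i\ge k-1$. A union bound over $i$ completes the proof. \qed

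\subsection{Proof of Lemma~\ref{LemShorth}}
\label{AppShorth}

First, $r\le a$. Otherwise Lemma~\ref{LemProp}(i) would give $\Lambda(a)\ge(a/r)^d\Lambda(r)\ge k(a/r)^d$, contradicting inequality~\eqref{EqnSparse}.

The number $N$ of sample points in $B_r$ has mean $2k$. By Markov's inequality and inequality~\eqref{EqnMGF} with $s=1/2$,
\[
\Prob(N<k)\le2^k\,\E[2^{-N}]\le(2/e)^k\le e^{-k/4}.
\]
If $N\ge k$, then $B(\muhat_{S,k},r)$ contains at least $k$ points, by the minimality of the shorth. On the event of Lemma~\ref{LemCluster}, this ball intersects $B_a$, so $\|\muhat_{S,k}\|_2\le a+r$. Since $n\le e^{k/60}$ and $k\ge2$, the total failure probability is at most
\[
e^{-k/4}+\tfrac43ne^{-k/27}\le\tfrac23e^{-k/50}+\tfrac43e^{-k/50}=2e^{-k/50}. \tag*{\qed}
\]

\subsection{Proof of Lemma~\ref{LemMedian}}
\label{AppMedian}

Fix $j$. By the symmetry of $\Pbar$, we have $\E\Psi_j(\pm\theta)=\pm\Lambda_1(\theta)$ for $\theta\ge0$. The means of $\Psi_j$ at $-t$, $0$, and $t$ are therefore $-3k/2$, $0$, and $3k/2$. By inequality~\eqref{EqnHoeffding} with $u=k/2$, each of the four inequalities
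\[
\Psi_j(-t)\le-k,\qquad\Psi_j(0)>-k,\qquad\Psi_j(0)<k,\qquad\Psi_j(t)\ge k
\]
fails with probability at most $e^{-k^2/(8n)}$. (If $t=\infty$, the first and last are not needed.) Since $\Psi_j$ is nondecreasing, together they imply $-t\le\theta_j^-\le0\le\theta_j^+\le t$. A union bound over $j$ completes the proof. \qed

\section{Proofs for the hybrid estimator}

\subsection{Proof of Theorem~\ref{ThmMain}}
\label{AppMain}

Let $t=r_{3k_1/2,1}$, and work on the event $0\in S_{k_1}\subseteq[-t,t]^d$ of Lemma~\ref{LemMedian}. Since $\muhat_{k_1,k_2}\in S_{k_1}$, we have
\[
\|\muhat_{k_1,k_2}\|_2\le\Diam(S_{k_1})\le2\sqrt d\,t
\qquad\text{and}\qquad
\|\muhat_{k_1,k_2}\|_2\le\sqrt d\,t.
\]
Projection onto $S_{k_1}$ clips each coordinate to an interval containing $0$, so $\|\muhat_{k_1,k_2}\|_2\le\|\muhat_{S,k_2}\|_2$ as well.

We may assume that $r=r_{2k_2}$ is finite. Set $a=2r(dk_1/k_2)^{1/d}$. It remains to show that either $\Diam(S_{k_1})$ or $\|\muhat_{S,k_2}\|_2$ is at most $2a$. There are two cases, which depend only on $\Pbar$.

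\paragraph{Case 1: $\Lambda(a)>\frac32dk_1$.} By Lemma~\ref{LemProp}(iii), $\Lambda_1(a/\sqrt d)\ge\frac32k_1$. Hence $t\le a/\sqrt d$, and $\Diam(S_{k_1})\le2a$.

\paragraph{Case 2: $\Lambda(a)\le\frac32dk_1$.} By the choice of $a$, this is inequality~\eqref{EqnSparse} with $k=k_2$. Lemma~\ref{LemShorth} gives $\|\muhat_{S,k_2}\|_2\le2a$, outside a further event of probability at most $2e^{-k_2/50}$. \qed

\subsection{Proof of Corollary~\ref{CorPJL}}
\label{AppCor}

Note that $k_1\le n$ and $k_1^2/n=(\log n)^2$. For (i), put $d=1$ in Theorem~\ref{ThmMain}, and apply $\min\{1,4x\}\le2\sqrt x$ with $x=e^{-(\log n)^2/8}$. For (ii), use $r_{3k_1/2,1}\le r_{2k_1,1}$ and
\[
4\left(\frac{dk_1}{k_2}\right)^{1/d}\le4\left(\frac{d}{60}\right)^{1/d}\sqrt n^{1/d}\le4e^{1/60}\sqrt n^{1/d}\le5\sqrt n^{1/d}. \tag*{\qed}
\]

\subsection{Proof of Proposition~\ref{PropCounter}}
\label{AppCounter}

Write $k=k_2$. Let $Y_1,\dots,Y_n$ be i.i.d.\ uniform on $B_1$, and let $\epsilon>0$. Set $X_i=\epsilon Y_i$ for $i<k$, and $X_i=Y_i$ for $i>k+1$. For $i\in\{k,k+1\}$, let an independent fair coin decide whether $X_i$ equals $\epsilon Y_i$ or $Y_i$. Each $P_i$ is radially symmetric and unimodal. Moreover $\Lambda(\epsilon)\ge(k-1)+\frac12+\frac12=k$, so $r_k\le\epsilon$.

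Let $\delta=\min_{i\ge k}\min_j|Y_i(j)|$. This variable is almost surely positive and does not depend on $\epsilon$. Let $E$ be the event that both coins choose $Y_i$, and that $|\sum_{i\ge k}\sign Y_i(j)|<k_1/2$ for every $j$. By inequality~\eqref{EqnHoeffding}, $\Prob(E)\ge\frac14-2de^{-k_1^2/(8n)}$. We now work on $E$.

For $|\theta|<\delta$, we have $|\Psi_j(\theta)|<(k-1)+k_1/2<k_1$. Hence $S_{k_1}\supseteq[-\delta,\delta]^d$.

Next, let $Y$ have the least norm among $Y_k,\dots,Y_n$, and write $b=\|Y\|_2\ge\delta$. The ball $B(Y/2,\,b/2+\epsilon)$ contains $Y$ and $X_1,\dots,X_{k-1}$, so the shorth has radius at most $b/2+\epsilon$. Since the shorth ball holds at least $k$ points, it holds one of $Y_k,\dots,Y_n$. Therefore
\[
\|\muhat_{S,k}\|_2\ge b-(b/2+\epsilon)\ge\delta/2-\epsilon.
\]

Projection either fixes $\muhat_{S,k}$ or moves it to the boundary of $S_{k_1}$, where the norm is at least $\delta$. Thus $\|\muhat_{k_1,k_2}\|_2\ge\delta/2-\epsilon$ on $E$. It now suffices to choose $\epsilon$ so small that $\Prob(\delta/2-\epsilon\le M\epsilon)\le\frac1{20}$. \qed

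\end{document}
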